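\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\varsq}{\operatorname{var}^{\square}}
\newcommand{\lip}{\operatorname{Lip}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Decay of correlations for contracting fibers]{A short proof of
exponential decay of correlations for maps with uniformly contracting fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider skew products of the square which contract the vertical leaves
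and project onto a piecewise expanding map of low regularity. Araujo,
Galatolo and Pacifico proved that their physical measure has exponential
decay of correlations. We give a short proof, by evaluating the observables
along the iterates of one horizontal segment. No measure is disintegrated
and no distance between measures is used.

We also prove the required estimate for the base map, previously quoted
from Keller's work. This takes only the $p$-variation norm and no spectral
theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{decay of correlations} of a dynamical system measures how quickly
an observation becomes independent of those made long before it. Fast decay
is a common starting point for finer results on typical orbits, such as
laws for the time needed to reach a small target.

Return maps of Lorenz-like flows are a natural test case. They contract an
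invariant foliation, but they are discontinuous, and the quotient map has
unbounded derivative and in general no finite Markov partition. After work
of Galatolo and Pacifico on geometric Lorenz flows \cite{GP}, Araujo,
Galatolo and Pacifico \cite[Theorem A]{AGP} proved exponential decay for a
large class of such maps. They deduced a logarithm law for singular
hyperbolic attractors.

Their proof takes the spectral description of the base map from Keller
\cite{Ke}, and the physical measure from \cite{APPV}. It disintegrates
iterated measures along the leaves, compares them in the Wasserstein
distance, and then converts convergence to equilibrium into decay of
correlations. Later treatments also rest on disintegration. Galatolo and
Lucena \cite{GL} obtain a spectral gap on spaces of disintegrated signed
measures. Kloeckner \cite[Theorem D]{Kl} and Alves and Bahsoun \cite{AB}
prove that the conditional measures depend regularly on the leaf. The last
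two works allow weaker contraction, but the first assumes a Lipschitz map
and the second a base with full branches, so they do not contain the
theorem of \cite{AGP}.

Here we prove that theorem from two elementary estimates.
\begin{itemize}
\item Up to an exponentially small error, $f\circ F^k$ is the function of
one variable $x\mapsto f(F^k(x,0))$, and this function has uniformly
bounded variation on each branch of the $k$-th iterate of the base map.
This reduces the theorem to the base in about a page, including the
construction of the physical measure.
\item The transfer operator of the base satisfies a Lasota--Yorke inequality
in the $p$-variation norm itself. This norm is invariant under monotone
changes of variable, so the unbounded derivative needs no special treatment,
and Keller's oscillation spaces are not needed.
\end{itemize}

Several of the ideas are borrowed. Approximation by functions constant on
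stable leaves is classical for systems with a Markov structure; see Bowen
\cite{Bo}, Young \cite{Yo} and, more recently, \cite{KKM}. Balancing the
growth of a variation against the decay on the base already occurs in
\cite{AGP}, and Lemma~\ref{le:curve} is a version, for a single curve, of
the variation estimate in \cite[Section 5]{AGP}. For $p=1$,
Lemma~\ref{le:LY} goes back to Lasota and Yorke \cite{LY}, Hofbauer and
Keller \cite{HK} and Rychlik \cite{Ry}, from whom we take the device of
summing over cylinders. The compactness argument that follows it is a direct
form of that of Ionescu Tulcea and Marinescu \cite{IM}. Under different
hypotheses, alternatives to Keller's spaces are developed in
\cite{Bu,Li,Th}, and the $p$-variation norm is used in \cite{Kl2}. We do not
know an earlier source for the growth rate argument which proves
Lemma~\ref{le:LY} when $p>1$.

\subsection{Statement of the result}

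Let $\II=[0,1]$, let $m$ be Lebesgue measure on $\II$, and put
$Q=\II\times\II$ and $\pi(x,y)=x$. The $p$-variation of a real function $u$
on an interval $J$ is
\[
\var_p(u,J)=\sup\Big\{\Big(\sum_{i=1}^r|u(x_i)-u(x_{i-1})|^p\Big)^{1/p}:
x_0\le\dots\le x_r\text{ in }J\Big\}.
\]
For $f:Q\to\RR$, let $\lip_y(f)$ be the supremum over $x$ of the Lipschitz
constant of $f(x,\cdot)$, and set
\[
\|f\|_{\updownarrow}=\sup|f|+\lip_y(f),\qquad
\varsq(f)=\sup\sum_{i=1}^r|f(x_i,y_i)-f(x_{i-1},y_i)|.
\]
The last supremum is over all $r$, all $x_0\le\dots\le x_r$ and all
$y_1,\dots,y_r$ in $\II$. We write
$\Cov_\mu(f,g)=\int fg\,d\mu-\int f\,d\mu\int g\,d\mu$.

The \emph{basin} of an $F$-invariant probability $\mu$ on $Q$ is the set of
points $z$ for which $\frac1r\sum_{j<r}\delta_{F^j(z)}$ converges weakly to
$\mu$. The measure is \emph{physical} if its basin has positive area.

\begin{maintheorem}\label{th:main}
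Suppose that $F:Q\to Q$ satisfies the following conditions:
\begin{enumerate}
\item $F(x,y)=(T(x),G(x,y))$;
\item $\lip_y(G)\le\lambda$ for some $\lambda\in(0,1)$;
\item $\varsq(G)<\infty$;
\item there are $0=c_0<\dots<c_N=1$ such that $T$ is $C^1$ on each
$I_i=(c_{i-1},c_i)$, and $\sigma:=\sup 1/|T'|<1$;
\item for some $p\in[1,\infty)$, we have $\var_p(1/|T'|,I_i)<\infty$ for
every $i$;
\item $T$ has exactly one invariant probability $\nu\ll m$, and $\nu$ is
weakly mixing.
\end{enumerate}
Then $F$ has a unique physical measure $\mu$, and there are $C>0$ and
$\Lambda\in(0,1)$ such that
\begin{equation}\label{eq:main}
|\Cov_\mu(f,g\circ F^n)|\le
C\Lambda^n\big(\|f\|_{\updownarrow}+\varsq(f)\big)\|g\|_{\updownarrow},
\qquad n\ge0,
\end{equation}
for all Borel functions $f,g$ for which these norms are finite.
\end{maintheorem}

\begin{remark}
Both $\lip_y(f)$ and $\varsq(f)$ are at most the Lipschitz constant $L(f)$.
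So for Lipschitz observables \eqref{eq:main} gives the bound
$2C\Lambda^n\|f\|_{lip}\|g\|_{lip}$, where $\|f\|_{lip}=\sup|f|+L(f)$. This
is \cite[Theorem A]{AGP}, except that we also allow decreasing branches. We
do not revisit the applications to flows.
\end{remark}

\subsection{Organization of the text}

In Section~\ref{sec:fiber} we deduce Theorem~\ref{th:main} from a known
statement about $T$, Proposition~\ref{pr:base}. A reader who quotes Keller's
theorem, as \cite{AGP} does, can stop there. In Section~\ref{sec:base} we
prove the proposition. Taken together, the two sections use only basic
measure theory and Birkhoff's ergodic theorem.

\section{Correlations of fiber contracting maps}\label{sec:fiber}

\subsection{The base map}

Functions on $\II$ are extended by zero to $\RR$, and we put
$\|u\|=\var_p(u,\RR)$, with $p$ as in (5). For every interval $J\subset\II$,
\begin{equation}\label{eq:cut}
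\sup|u|\le\|u\|,\qquad \|u1_J\|\le\var_p(u,J)+2\sup_J|u|.
\end{equation}
For $k\ge1$, let $\cZ_k$ be the family of nonempty \emph{cylinders}
$\bigcap_{j<k}T^{-j}I_{i_j}$. These are at most $N^k$ disjoint open
intervals, covering $\II$ up to a finite set. On each of them $T^j$ is $C^1$
and strictly monotone for all $j\le k$.

\begin{proposition}\label{pr:base}
Assume {\rm(4)--(6)}.
\begin{enumerate}
\item[(a)] For every Borel set $A\subset\II$ we have
$\frac1r\sum_{j<r}m(T^{-j}A)\to\nu(A)$.
\item[(b)] There are $C_0>0$ and $\theta\in(0,1)$ such that
$|\Cov_\nu(u,v\circ T^n)|\le C_0\theta^n\|u\|\sup|v|$ for all $n\ge0$, all
$u$ with $\|u\|<\infty$ and all bounded Borel $v$.
\end{enumerate}
\end{proposition}

This is a standard consequence of \cite[Theorem 3.3]{Ke}. An independent
proof is in Section~\ref{sec:base}.

\subsection{Observables along a horizontal segment}

For $f:Q\to\RR$ and $k\ge0$ define
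\[
f_k(x)=f(F^k(x,0)).
\]
By (1) and (2), $F^k$ sends each vertical leaf into a vertical segment of
length $\lambda^k$. Hence
\begin{equation}\label{eq:approx}
|f\circ F^k-f_k\circ\pi|\le\lambda^k\lip_y(f).
\end{equation}

\begin{lemma}\label{le:curve}
If $\|f\|_{\updownarrow}+\varsq(f)\le1$, then for all $k\ge1$ and
$I\in\cZ_k$,
\[
\|f_k1_I\|\le K:=2+\frac{\varsq(G)}{1-\lambda}.
\]
\end{lemma}

\begin{proof}
Write $F^j(x,0)=(T^jx,y_j(x))$, where $0\le j\le k$. For $\phi\in\{G,f\}$
and $x,x'\in I$,
\[
|\phi_j(x)-\phi_j(x')|\le|\phi(T^jx,y_j(x))-\phi(T^jx',y_j(x))|
+\lip_y(\phi)\,|y_j(x)-y_j(x')|.
\]
Sum this over a subdivision of $I$. As $T^j$ is monotone on $I$, we get
\[
\var_1(\phi_j,I)\le\varsq(\phi)+\lip_y(\phi)\var_1(y_j,I).
\]
First take $\phi=G$. Since $y_0=0$ and $G_j=y_{j+1}$, induction gives
$\var_1(y_k,I)\le\varsq(G)/(1-\lambda)$. Now take $\phi=f$ and $j=k$, and
use \eqref{eq:cut} and $\var_p\le\var_1$.
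\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\subsubsection*{An invariant measure}
By (3), each function $G(\cdot,y)$ has at most countably many
discontinuities. Apply this to rational $y$ and use (2) and (4): $F$ is
continuous at every point outside countably many vertical leaves. It is
also continuous along each leaf, and so it is Borel.

Let $\mu$ be a weak limit point of
$\mu_r=\frac1r\sum_{j<r}F^j_*(\nu\times\delta_0)$. Then $\pi_*\mu=\nu$,
which has no atoms, so $F$ is continuous at $\mu$-almost every point.
Pushing forward by such a map preserves weak convergence to $\mu$
\cite[Theorem 2.7]{Bi}. Since $F_*\mu_r-\mu_r\to0$, we obtain $F_*\mu=\mu$.

\subsubsection*{Decay of correlations}
We may assume $\|f\|_{\updownarrow}+\varsq(f)\le1$ and
$\|g\|_{\updownarrow}\le1$. Let $k\ge1$. By invariance,
\[
\Cov_\mu(f,g\circ F^n)=\Cov_\mu(f\circ F^k,\,g\circ F^k\circ F^n).
\]
By \eqref{eq:approx}, the two functions on the right are uniformly within
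$\lambda^k$ of $f_k\circ\pi$ and $g_k\circ T^n\circ\pi$. All four functions
are bounded by $1$, and $|\Cov(a,b)|\le\sup|a|\sup|b|$. Therefore
\begin{equation}\label{eq:reduce}
|\Cov_\mu(f,g\circ F^n)|\le2\lambda^k+|\Cov_\nu(f_k,g_k\circ T^n)|.
\end{equation}
Outside a finite set $f_k$ equals $\sum_{I\in\cZ_k}f_k1_I$, whose norm is at
most $KN^k$ by Lemma~\ref{le:curve}. So Proposition~\ref{pr:base}(b) gives
\[
|\Cov_\mu(f,g\circ F^n)|\le2\lambda^k+C_0KN^k\theta^n.
\]
Fix $\alpha>0$ with $N^\alpha\theta<1$ and take $k=\lfloor\alpha n\rfloor+1$.
This proves \eqref{eq:main} with
$\Lambda=\max\{\lambda^\alpha,N^\alpha\theta\}$.

\subsubsection*{The basin}
Lipschitz functions are dense in $L^2(\mu)$, so $\mu$ is mixing by
\eqref{eq:main}. By Birkhoff's theorem its basin $B$ has $\mu(B)=1$. Orbits
starting on the same leaf are asymptotic, so $B=A\times\II$ for a Borel set
$A$ with $\nu(A)=1$. From $F^{-1}B=B$ we get $T^{-1}A=A$, and
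Proposition~\ref{pr:base}(a) gives $m(A)=1$. Thus $B$ has full area. Distinct
measures have disjoint basins, so $\mu$ is the only physical measure. \qed

\begin{remark}
The same reduction gives the abstract variant \cite[Theorem 2]{AGP}. Let $F$
be a Borel map satisfying only (1) and (2), and let $\mu$ be an invariant
probability with marginal $\nu$. Suppose that, for a norm with
$\|1\|_*<\infty$,
\[
\Big|\int u\cdot(v\circ T^n)\,dm-\int u\,dm\int v\,d\nu\Big|
\le C\theta^n\|u\|_*\sup|v|.
\]
Redefine $f_k(x)=\int_0^1f(F^k(x,y))\,dy$, and suppose that
$\|f_k\|_*\le CM^k$ and $\|f\|_{\updownarrow},\|g\|_{\updownarrow}\le1$.
Then \eqref{eq:approx} and \eqref{eq:reduce} still hold, and
$|f_{2k}-f_k\circ T^k|\le\lambda^k$. Put $\tilde g=g_k-\int g_k\,d\nu$.
Using the assumption first with $u=1$ and then with $u=f_{2k}$, we find
\[
\Cov_\nu(f_k,g_k\circ T^n)
=\int f_{2k}\cdot(\tilde g\circ T^{n+k})\,dm+O(\theta^k+\lambda^k)
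=O(M^{2k}\theta^n+\theta^k+\lambda^k).
\]
This is exponentially small for $k=\lfloor\alpha n\rfloor+1$ and small
$\alpha$.
\end{remark}

\section{$p$-variation and piecewise expanding maps}\label{sec:base}

In this section we prove Proposition~\ref{pr:base}. We write $\|u\|_1$ for
the norm of $L^1(m)$. Besides \eqref{eq:cut}, we use four simple properties
of the $p$-variation.
\begin{enumerate}
\item[(V1)] $\var_p(uv,J)\le\sup_J|u|\,\var_p(v,J)+\sup_J|v|\,\var_p(u,J)$.
\item[(V2)] $\sum_J\var_p(u,J)^p\le\var_p(u,I)^p$ for nonoverlapping
subintervals $J$ of $I$.
\item[(V3)] If finitely many intervals $J$ partition $I$, then
$\|u1_I\|\le2(\sum_J\|u1_J\|^p)^{1/p}$. Indeed, between two given points at
most two of the functions $u1_J$ have a nonzero increment.
\item[(V4)] Sets bounded for $\|\cdot\|$ are totally bounded in $L^1(m)$.
Indeed, by (V2) and H\"older's inequality, $u$ is within $r^{-1/p}\|u\|$ in
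$L^1(m)$ of the step function given by its averages on $r$ equal intervals.
\end{enumerate}

\subsection{A Lasota--Yorke inequality}

For $I\in\cZ_k$, let $w_I=1/|(T^k)'|$ on $I$. Define
$P_Iu=(w_Iu)\circ(T^k|_I)^{-1}$ on $T^kI$, and $P_Iu=0$ elsewhere. Since
$T^k|_I$ is a diffeomorphism between open intervals,
\[
\|P_Iu\|=\|w_Iu1_I\|,\qquad\|P_Iu\|_1=\int_I|u|\,dm.
\]
The transfer operator $P=\sum_{I\in\cZ_1}P_I$ is positive, does not increase
$\|\cdot\|_1$, and satisfies $\int v\,Pu\,dm=\int(v\circ T)\,u\,dm$. By the
chain rule, $P_{I'}P_I=P_{I\cap T^{-n}I'}$ for $I\in\cZ_n$ and $I'\in\cZ_k$,
where $P_\emptyset=0$. In particular $P^n=\sum_{I\in\cZ_n}P_I$, so
\[
\|P^nu\|\le S_n(u):=\sum_{I\in\cZ_n}\|P_Iu\|.
\]

\begin{lemma}\label{le:LY}
Assume {\rm(4)} and {\rm(5)}. There are $D>0$ and $\beta\in(0,1)$ such that
\[
\|P^nu\|\le D\beta^n\|u\|+D\|u\|_1
\qquad\text{whenever }n\ge1\text{ and }\|u\|<\infty.
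\]
\end{lemma}

\begin{proof}
\emph{One cylinder.} Let $I\in\cZ_k$ and $s_I=\sup w_I\le\sigma^k$. The
function $w_I$ is a product of monotone reparametrizations of $1/|T'|$. So
it is continuous, and has finite $p$-variation by (5) and (V1). In
particular $S_k(1)<\infty$.

Partition $I$ into the level sets of the integer part of the bounded
nondecreasing function
\[
x\mapsto s_I^{-p}\var_p\big(w_I,I\cap[0,x]\big)^p.
\]
These are finitely many intervals $J$, and $\var_p(w_I,J)\le s_I$ by (V2).
If one of them is a point, attach it to the next one; by continuity the
variation does not change. Now every $J$ has positive length, and
$\sup_J|u|\le\var_p(u,J)+\|u\|_1/m(J)$. By \eqref{eq:cut} and (V1),
\[
\|w_Iu1_J\|\le s_I\var_p(u,J)+3s_I\sup_J|u|
\le4s_I\var_p(u,J)+3\|u\|_1/m(J).
\]
By (V3) and (V2), there is $D_I$, independent of $u$, such that
\[
\|P_Iu\|\le8s_I\var_p(u,I)+D_I\|u\|_1.
\]

\emph{All cylinders.} We have $s_I\le\sigma^{k/p}s_I^{1-1/p}$ and
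$s_I\le\|P_I1\|$. Summing over $I\in\cZ_k$ with H\"older's inequality and
(V2), we get
\begin{equation}\label{eq:Sk}
S_k(u)\le a_k\|u\|+D_k\|u\|_1,\qquad a_k:=8\sigma^{k/p}S_k(1)^{1-1/p},
\end{equation}
where $D_k=\sum_ID_I$. Apply \eqref{eq:Sk} to each function $P_Iu$ with
$I\in\cZ_n$, and add up:
\begin{equation}\label{eq:rec}
S_{n+k}(u)\le a_kS_n(u)+D_k\|u\|_1,\qquad n,k\ge1.
\end{equation}

\emph{Some $a_k$ is less than $1$.} Let $R=\limsup_nS_n(1)^{1/n}$. Then
$R\ge1$, because $S_n(1)\ge\|P^n1\|_1=1$. Suppose that $a_k\ge1$ for all
$k$. Iterating \eqref{eq:rec} gives
$S_{jk+r}(1)\le a_k^j(S_r(1)+jD_k)$ for $1\le r\le k$. Hence
$R\le a_k^{1/k}<\infty$ for every $k$. By the definition of $a_k$,
\[
R\le\limsup_{k\to\infty}a_k^{1/k}=\sigma^{1/p}R^{1-1/p}.
\]
This says $R\le\sigma<1$, a contradiction.

Fix $k$ with $a_k<1$. Now \eqref{eq:rec} gives
$S_{jk+r}(u)\le a_k^jS_r(u)+D_k\|u\|_1/(1-a_k)$ for $1\le r\le k$. Bounding
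$S_r(u)$ by \eqref{eq:Sk}, we obtain the lemma with $\beta=a_k^{1/k}$.
\end{proof}

\subsection{Proof of Proposition~\ref{pr:base}}

By Lemma~\ref{le:LY} and (V4), the averages $\frac1r\sum_{j<r}P^j1$ are
relatively compact in $L^1(m)$. Every limit point is an invariant
probability density, so by (6) they converge to $h=d\nu/dm$. Integrating
over $A$ proves (a).

For (b), let $\cK=\{u:\|u\|\le1,\ \int u\,dm=0\}$ and fix $u\in\cK$. We
first claim that, for every Borel function $v$ with $|v|\le1$,
\begin{equation}\label{eq:weak}
\frac1r\sum_{n<r}\Big|\int v\,P^nu\,dm\Big|\longrightarrow0.
\end{equation}
Given $\epsilon>0$, part (a) provides $j$ with $m(T^{-j}\{h=0\})<\epsilon$.
Put $z=1_{\{h>0\}}P^ju$. Since $|P^ju|\le P^j1$, we have
$\|z-P^ju\|_1<\epsilon$, and so $|\int z\,dm|<\epsilon$. As
$z\,dm=(z/h)\,d\nu$, it follows that
\[
\Big|\int v\,P^{n+j}u\,dm\Big|\le2\epsilon+|\Cov_\nu(z/h,v\circ T^n)|.
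\]
By weak mixing, the Ces\`aro means of $|\Cov_\nu(\phi,v\circ T^n)|$ tend to
zero for bounded $\phi$, hence by approximation for all $\phi\in L^1(\nu)$.
Taking $\phi=z/h$ proves \eqref{eq:weak}.

By Lemma~\ref{le:LY} and (V4), the orbit $\{P^nu\}$ has a finite
$\epsilon$-net $z_1,\dots,z_l$ in $L^1(m)$. With
$v_i=\operatorname{sign}z_i$, we have for every $n$
\[
\|P^nu\|_1\le2\epsilon+\sum_{i=1}^l\Big|\int v_i\,P^nu\,dm\Big|.
\]
The left side is nonincreasing in $n$. Averaging over $n$ and using
\eqref{eq:weak}, we see that its limit is at most $2\epsilon$. Thus
$\|P^nu\|_1\to0$. The convergence is uniform on $\cK$, since $\cK$ is totally
bounded in $L^1(m)$ and $P$ does not increase $\|\cdot\|_1$.

Applying Lemma~\ref{le:LY} twice, we now find one $n$ such that
\[
\|P^{2n}u\|\le2D^2\beta^n+D\|P^nu\|_1\le\tfrac12
\qquad\text{for all }u\in\cK.
\]
As $P$ preserves integrals and is bounded for $\|\cdot\|$, there are $C_1>0$
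and $\theta\in(0,1)$ with
\begin{equation}\label{eq:gap}
\|P^nu\|\le C_1\theta^n\|u\|\qquad\text{for all }n\ge0,
\text{ whenever }\int u\,dm=0.
\end{equation}
Taking $u=P1-1$ shows that $P^n1$ converges uniformly. Its limit is a version
of $h$, and this version satisfies $\|h\|\le\sup_n\|P^n1\|<\infty$.

Finally, for any $u$ with $\|u\|<\infty$, the function
$\tilde u=(u-\int u\,d\nu)h$ has $\int\tilde u\,dm=0$, and
$\|\tilde u\|\le3\|h\|\|u\|$ by (V1). By \eqref{eq:gap},
\[
|\Cov_\nu(u,v\circ T^n)|=\Big|\int v\,P^n\tilde u\,dm\Big|
\le3C_1\|h\|\,\theta^n\|u\|\sup|v|.
\]
This proves (b). \qed

\end{document}
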